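\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{\mathbf{ch}}
\DeclareMathOperator{\td}{\mathbf{td}}
\newcommand{\och}{\mathfrak{ch}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Orbifold products for higher K-theory and motivic cohomology\\
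via an explicit obstruction bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Nguyen constructed orbifold products on the higher Chow groups and the higher K-theory of the inertia stack of a smooth Deligne--Mumford quotient stack, and a multiplicative Chern character between them. We give a short proof of their theorem. It starts from a closed formula for the obstruction bundle: over a pair of automorphisms $(g,h)$, it is the direct sum, for $0<t<1$, of the fixed subbundles of $g^th^t$ in the normal bundle. Counting how often the eigenvalues of $g^th^t$ pass through $1$ gives one identity in the Grothendieck group, and the unit, the grading, commutativity, associativity and the multiplicativity of the Chern character all follow from it.

\medskip
\noindent 2010 Mathematics Subject Classification: 19E08, 19E15, 14C15, 55N32.

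\noindent Keywords and Phrases: Orbifold product, obstruction bundle, age, K-theory, higher Chow groups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The orbifold cohomology of Chen and Ruan \cite{CR} is the cohomology of the inertia orbifold, with a product twisted by the Euler class of an obstruction bundle. This bundle was first defined by means of orbifold curves, as it is in the algebraic versions of Fantechi--G\"ottsche \cite{FG} and Abramovich--Graber--Vistoli \cite{AGV}. After the abelian case had been treated by Chen--Hu \cite{CH}, Jarvis--Kaufmann--Kimura \cite{JKK} expressed its class in terms of eigenbundles. On that basis Edidin--Jarvis--Kimura \cite{EJK1} built the orbifold Chow and Grothendieck rings of quotients by linear algebraic groups, and Fu--Nguyen \cite{FN} extended both rings to higher degrees.

\subsection{Orbifold products in higher degrees}

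Our aim is a short proof of the main theorem of Fu and Nguyen. All K-groups and Chow groups have rational coefficients.

\begin{theorem}[Fu--Nguyen {\cite[Theorem 1.2]{FN}}]\label{thm:main}
Let a linear algebraic group $G$ act linearizably on a smooth quasi-projective complex variety $X$. Put $I_G(X):=\{(g,x)\mid gx=x\}$ and $\cX:=[X/G]$, and suppose that $I_G(X)\to X$ is finite.
\begin{enumerate}[$(i)$]
\item The orbifold product makes $\CH^*_G(I_G(X),\bullet)$ an associative, graded commutative, bigraded ring with unit, the codimension being shifted by the age.
\item This bigraded ring depends only on the stack $\cX$.
\item The orbifold product makes $K^G_\bullet(I_G(X))$ an associative, graded commutative ring with unit.
\item This graded ring depends only on the stack $\cX$.
\item The orbifold Chern character
$$\och: K^G_\bullet(I_G(X))\longrightarrow \CH^*_G(I_G(X),\bullet)$$
is a homomorphism of graded rings that depends only on $\cX$. It induces a ring isomorphism
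$$K^G_\bullet(I_G(X))^\wedge\xrightarrow{\ \simeq\ }\CH^*_G(I_G(X),\bullet),$$
where $\wedge$ denotes completion at the augmentation ideal of the representation ring $R(G)$.
\end{enumerate}
\end{theorem}

The products and the map $\och$ are given in Definition \ref{def:product}, and they coincide with those of \cite{FN} (Remark \ref{rmk:compare}). The statement in \cite{FN} takes $X$ projective, in which case linearizability is automatic (Remark \ref{rmk:projective}).

\subsection{An explicit obstruction bundle}

Let $g$ be an automorphism of finite order of a vector bundle, or a unitary operator. For real $t$, let $g^t$ act by $e^{2\pi i t\alpha}$ wherever $g$ acts by $e^{2\pi i\alpha}$ with $0\le\alpha<1$. The double inertia stack of $\cX$ carries two tautological automorphisms $g,h$, which act on its normal bundle $N$ in $\cX$. We define the obstruction bundle by
\begin{equation}\label{eq:R}
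\cR:=\bigoplus_{0<t<1}\ker\left(g^th^t-1: N\to N\right).
\end{equation}
Only finitely many summands are non-zero, and they are vector bundles. The formula involves no presentation of $\cX$. Its class is computed by observing that the eigenvalues of $g^th^t$ start at $1$ and turn strictly counterclockwise (Lemma \ref{lem:count}). The result is the identity \eqref{eq:key}, which is the only property of $\cR$ needed for Theorem \ref{thm:main}.

\subsection{Relation to earlier work}

The approach of \cite{JKK,EJK1,FN} runs in the opposite direction. It starts from a combination of bundles with rational and negative coefficients, and the main difficulty is to show that this is the class of an actual bundle, so that it has an Euler class. This amounts to an inequality between ages. The inequality is obtained from Galois covers of curves in \cite{JKK} and from the orbifold index theorem in \cite{HW}. In \cite{EJK1} it is taken from Falbel--Wentworth \cite[Theorem 2.2]{FW}, who prove it with stable parabolic bundles and also indicate a proof by Lagrangian involutions. The class is assembled from centralizers of diagonal conjugacy classes in \cite{EJK1}, and is then shown not to depend on the presentation. Fu and Nguyen import these results, together with the identities behind associativity and the Chern character.

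The closest precedents for \eqref{eq:R} are the following. Hepworth \cite{Hep} asked for an elementary proof of the inequality, and for an elementary description of the obstruction bundle. Guralnick--Tiep \cite[\S 2.1]{GT} gave an elementary proof of the inequality. They factor one matrix into complex reflections, establish interlacing for a single reflection by moving eigenvalues along a path, and conclude by induction. Lemma \ref{lem:count} needs neither factorization nor induction, and it is an equality, which is why it produces the bundle. It thus answers both of Hepworth's questions. We have not found formula \eqref{eq:R} in the literature.

The remaining ideas are borrowed. The first variation of the eigenvalues of a unitary path is classical; see for instance \cite{CL,LM}. The reduction to irreducible representations is that of \cite{JKK,Hep,EJK1}. The shape of \eqref{eq:key} and the braiding used for commutativity appear in \cite{EJK2}, and the push--pull computations of \S\ref{sect:products} follow the pattern of \cite{JKK,EJK1,FN}. However, the proof invokes no result on orbifold products. What it quotes about K-theory and Chow groups is general, and is stated in \S\ref{sect:prelim}.

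\subsection{Notation and Convention}

The base field is $\mathbb C$. Varieties may be disconnected, so ranks and codimensions are locally constant functions. A superscript denotes the fixed part, as in $V^g$ or $V^{g,h}=V^g\cap V^h$. An unramified morphism $f:\cY\to\cZ$ of smooth stacks has normal bundle $N_f:=f^*T_\cZ/T_\cY$. Graded commutativity and completion refer to the degree $\bullet$; completions are taken in each degree.

\section{Preliminaries on equivariant K-theory and motivic cohomology}\label{sect:prelim}

In this section $\cY=[Y/G]$ denotes a stack satisfying the hypotheses of Theorem \ref{thm:main}.

\subsection{Dependence on the stack}

The group $K_\bullet(\cY)=K^G_\bullet(Y)$ is the K-theory of vector bundles on $\cY$, so it is intrinsic. Following \cite{EG}, put
$$\CH^p(\cY,m)=\CH^p_G(Y,m):=\CH^p(Y_U,m),\qquad Y_U:=(Y\times U)/G.$$
Here $U$ is an invariant open subset of a representation of $G$, with complement of codimension $>p$, on which $G$ acts freely with quasi-projective quotient. The next lemma is well known (\emph{cf.}~\cite[Proposition 19]{EG} for $m=0$, and \cite{CDH}). We include a proof for completeness.

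\begin{lemma}\label{lem:intrinsic}
$\CH^p(\cY,m)$ is the group of families $x_Z\in\CH^p(Z,m)$ that are compatible with pull-back, where the index runs over isomorphism classes of morphisms $Z\to\cY$ from smooth quasi-projective varieties.
\end{lemma}

\begin{proof}
By homotopy invariance and localization \cite{Bl1,Bl2}, the group $\CH^p(-,m)$ is unchanged on passing to a vector bundle or removing a closed subset of codimension $>p$. Hence $\CH^p(Z,m)\simeq\CH^p(Z_U,m)$ for $Z_U:=Z\times_\cY Y_U$. Given $x\in\CH^p(Y_U,m)$, let $x_Z$ be the class with the same pull-back to $Z_U$ as $x$. This is a compatible family, and no other can take the value $x$ on $Y_U$.

It does take that value, because the two projections $Y_{U\times U}\to Y_U$ induce the same pull-back. Indeed, they are the restrictions to $s=0,1$ of the map $(y,u,u',s)\mapsto(y,(1-s)u+su')$. This map is defined on $Y_{U\times U}\times\mathbb A^1$ outside a closed subset of codimension $>p$ that misses these two fibres.
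\end{proof}

Pull-backs, products, Chern classes and the Chern character are computed on each $Z$. If $f:\cY'\to\cY$ is finite and $f_Z:Z'\to Z$ is its base change along a smooth morphism $Z\to\cY$, then $(f_*x)_Z=f_{Z*}(x_{Z'})$, by flat base change along $Z_U\to Y_U$ and $Z_U\to Z$. This determines $f_*$. Therefore, as in K-theory, \emph{all these operations are independent of presentations, and isomorphic morphisms of stacks induce the same pull-back}.

\subsection{Excess intersection and Riemann--Roch}

Let $A(\cY)$ stand for either $K_\bullet(\cY)$ or $\CH^*(\cY,\bullet)$. The Euler class $\eu(E)\in A(\cY)$ of a vector bundle $E$ is $\lambda_{-1}(E^\vee)$ in the first case and $c_{top}(E)$ in the second. It is central and satisfies $\eu(E\oplus E')=\eu(E)\cup\eu(E')$.

The Euler class depends only on the class of $E$ in the \emph{rational} group $K_0(\cY)$. Indeed, it is read off from the rank and from $\lambda_s(E^\vee)$ or $c_s(E)$. These series define homomorphisms to the multiplicative group of power series in $s$ with constant term $1$ over a commutative $\mathbb Q$-algebra, and that group is uniquely divisible. Likewise the Todd class $\td$ extends to rational classes and turns sums into products.

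\begin{proposition}\label{prop:standard}
For stacks as above and morphisms induced by $G$-equivariant maps, the following hold.
\begin{enumerate}[$(a)$]
\item $A(\cY)$ is a graded commutative ring, and pull-backs are ring homomorphisms. Push-forward along finite morphisms is functorial, and $f_*(x\cup f^*y)=f_*x\cup y$.
\item {\rm(Excess intersection)} Given a Cartesian square of smooth stacks
$$\xymatrix{\cY'\ar[r]^{f'}\ar[d]_{q'}&\cZ'\ar[d]^{q}\\ \cY\ar[r]^{f}&\cZ}$$
with $f$ finite and unramified, we have $q^*f_*x=f'_*(q'^*x\cup\eu(E))$, where $E=q'^*N_f/N_{f'}$.
\item {\rm(Riemann--Roch)} The Chern character $\ch:K_\bullet(\cY)\to\CH^*(\cY,\bullet)$ is a homomorphism of graded rings commuting with pull-backs. For $f$ finite and unramified and $E$ a vector bundle,
$$\ch(f_*x)=f_*\big(\ch(x)\cup\td(-N_f)\big),\qquad \ch(\lambda_{-1}E^\vee)=c_{top}(E)\cup\td(-E).$$
\item {\rm(Completion)} For each $m$, the group $\CH^p(\cY,m)$ vanishes for large $p$, and $\ch$ induces an isomorphism $K^G_m(Y)^\wedge\simeq\CH^*(\cY,m)$.
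\end{enumerate}
\end{proposition}

For $(a)$ see \cite{Th,Bl1,EG}. Part $(b)$ is \cite[Theorem 3.8]{Ko} in K-theory, and \cite[Proposition 5.17]{De}, applied to the varieties $Y_U$, for higher Chow groups. Parts $(c)$ and $(d)$ are Krishna's equivariant forms \cite[Theorems 1.4 and 4.6, Proposition 7.2]{Kr} of theorems of Gillet \cite{Gi} and Bloch \cite{Bl1}.

\begin{remark}\label{rmk:projective}
If $Y$ is projective and non-empty, then $G$ is finite: a Borel subgroup has a fixed point, so it is trivial. The action is then linearizable, and $(d)$ reduces to Bloch's isomorphism $K_m(Y)\simeq\CH^*(Y,m)$ \cite[Theorem 9.1]{Bl1} as follows. The element $\epsilon=[\mathbb C[G]]/|G|$ of $R(G)_{\mathbb Q}$ is idempotent and $1-\epsilon$ generates the augmentation ideal, so $K^G_m(Y)^\wedge=\epsilon K^G_m(Y)$. For $\rho:Y\to\cY$ we have $\rho^*\rho_*=\sum_g g^*$, while $\rho_*\rho^*$ is $|G|\epsilon$ in K-theory and $|G|$ on Chow groups. So $\rho^*$ identifies the two sides of $(d)$ with $K_m(Y)^G$ and $\CH^*(Y,m)^G$.
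\end{remark}

\section{Orbifold theories: the obstruction bundle}\label{sect:obstruction}

\subsection{Counting eigenvalues}

The \emph{age} of a unitary operator with eigenvalues $e^{2\pi i\alpha_j}$, where $0\le\alpha_j<1$, is $\sum_j\alpha_j$.

\begin{lemma}\label{lem:count}
Let $g,h$ be unitary operators on a finite-dimensional Hermitian space $W$, with $W^{g,h}=0$. Then
$$\sum_{0<t\le1}\dim W^{g^th^t}=\age(g)+\age(h)-\age(gh).$$
\end{lemma}

\begin{proof}
Write $g^t=e^{2\pi itP}$ and $h^t=e^{2\pi itQ}$. The operators $P,Q$ are positive semi-definite with kernels $W^g,W^h$, so $P+Q$ is positive definite. The unitary path $u(t):=g^th^t$ satisfies
$$u'(t)=2\pi i\,B(t)u(t),\qquad\text{with } B(t):=g^t(P+Q)g^{-t}\text{ positive definite.}$$
Label its eigenvalues continuously \cite[Theorem II.5.2]{Ka} as $\lambda_j(t)=e^{2\pi i\theta_j(t)}$, with $\theta_j$ continuous and $\theta_j(0)=0$.

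\emph{Each $\theta_j$ is strictly increasing.} Let $t_\ell\to s$ with $t_\ell\ne s$, and let $v_\ell$ be a unit eigenvector of $u(t_\ell)$ for $\lambda_j(t_\ell)$. Along a subsequence, $v_\ell$ tends to a unit eigenvector $v$ of $u(s)$ for $\lambda_j(s)$. Since $u(s)$ is unitary,
$$\big(\lambda_j(t_\ell)-\lambda_j(s)\big)\langle v_\ell,v\rangle=\big\langle(u(t_\ell)-u(s))v_\ell,v\big\rangle .$$
Dividing by $t_\ell-s$ shows that $(\theta_j(t_\ell)-\theta_j(s))/(t_\ell-s)$ tends to $\langle B(s)v,v\rangle>0$ along this subsequence. So at every $s$, the difference quotients of $\theta_j$ are positive near $s$, which proves the claim.

It follows that $\lambda_j$ takes the value $1$ exactly $\lfloor\theta_j(1)\rfloor$ times on $(0,1]$. The sum in the statement is therefore $\sum_j\lfloor\theta_j(1)\rfloor$. From $\det u(t)=e^{2\pi it\tr(P+Q)}$ and continuity we get $\sum_j\theta_j(1)=\age(g)+\age(h)$. The fractional parts of the $\theta_j(1)$ add up to $\age(gh)$, and subtracting gives the result.
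\end{proof}

\subsection{Higher inertia stacks}

Let $I^n_G(X)$ be the $n$-fold fibre product of $I_G(X)$ over $X$. The stack $\cI^n:=[I^n_G(X)/G]$ classifies tuples $(x;g_1,\dots,g_n)$ made of an object $x$ of $\cX$ and $n$ automorphisms of $x$. Write $\cI:=\cI^1$. We name morphisms between these stacks by their effect on the automorphisms. Thus $e_j:\cI^n\to\cI$ retains $g_j$, and $\mu:\cI^2\to\cI$ sends $(g,h)$ to $gh$. Let $T$ be the pull-back of $T_\cX$ to $\cI^n$. The $g_j$ act on it as bundle automorphisms.

\'Etale locally on its coarse space, $\cX$ is the quotient $[Z/\Gamma]$ of a smooth variety by a finite group \cite[Theorem 3.2]{AOV}. There $\cI^n$ is the quotient by $\Gamma$ of the disjoint union of the smooth fixed loci $Z^{g_1,\dots,g_n}$. Hence $\cI^n$ is smooth, with tangent bundle $T^{g_1,\dots,g_n}$, and it is finite and unramified over $\cX$. So \S\ref{sect:prelim} applies to these stacks, and all morphisms between them over $\cX$ are finite and unramified. In particular $N_\mu=T^{gh}/T^{g,h}$.

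The locus $\{g=1\}$ is open and closed in $\cI$. A word in the $g_j$ that is trivial at one point of $\cI^n$ is therefore trivial on the whole connected component. So on each component the $g_j$ generate a finite group.

\begin{definition}
Let $T_\alpha\subset T$ be the eigenbundle on $\cI$ on which $g$ acts by $e^{2\pi i\alpha}$, for $0\le\alpha<1$. Put
$$S:=\sum_\alpha\alpha\,[T_\alpha]\in K_0(\cI),\qquad \age:=\rk S.$$
For a word $w$ in $g_1,\dots,g_n$, let $S(w)$ be the pull-back of $S$ along $w:\cI^n\to\cI$. The \emph{obstruction bundle} $\cR$ on $\cI^2$ is given by \eqref{eq:R}, with $N:=T/T^{g,h}$.
\end{definition}

\subsection{The class of the obstruction bundle}

\begin{proposition}\label{prop:key}
$\cR$ is a vector bundle of finite rank, and in $K_0(\cI^2)$ we have
\begin{equation}\label{eq:key}
[\cR]+[N_\mu]=S(g)+S(h)-S(gh).
\end{equation}
\end{proposition}

\begin{proof}
Work on a connected component, and let $H$ be the finite group generated by $g$ and $h$. We have the isotypic decomposition
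$$N=\bigoplus_W W\otimes N_W,\qquad N_W:=\mathcal{H}om_H(W,N),$$
where $W$ runs over the non-trivial irreducible representations of $H$, each with an invariant Hermitian form. As $g^t$ and $h^t$ are polynomials in $g$ and $h$, they act through the factors $W$. Since $N_\mu=N^{gh}$, we obtain
$$\cR\oplus N_\mu=\bigoplus_W\Big(\bigoplus_{0<t\le1}W^{g^th^t}\Big)\otimes N_W .$$
On the other hand $S(w)=\sum_W\age(w|_W)\,[N_W]$ for $w\in H$, because $T^{g,h}$ contributes nothing. Now apply Lemma \ref{lem:count} to each $W$.
\end{proof}

\begin{remark}\label{rmk:compare}
The obstruction class of \cite{EJK1,FN} is
$$\mathbb T^{tw}=S(g)+S(h)+S((gh)^{-1})+[T^{g,h}]-[T].$$
Comparing eigenbundles gives $S(w)+S(w^{-1})=[T]-[T^w]$, so \eqref{eq:key} says that $[\cR]=\mathbb T^{tw}$. Also, $S$ is the logarithmic trace of the tangent bundle used there. Hence Definition \ref{def:product} below gives the products and the Chern character of \cite{FN}.
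\end{remark}

\begin{remark}
On a line where $g,h$ act by $e^{2\pi i\alpha},e^{2\pi i\beta}$ with $\alpha,\beta\in[0,1)$, formula \eqref{eq:R} has a non-zero summand exactly when $\alpha+\beta>1$, at $t=1/(\alpha+\beta)$. This is the rule of Chen--Hu \cite{CH}. For the standard generators of the quaternion group acting on $\mathbb C^2$, there is a single summand, a line, at the value of $t$ with $\cos\pi t=-3/4$.
\end{remark}

\section{Orbifold theories: products and Chern character}\label{sect:products}

We treat the two theories together. Recall that $A(\cI)$ is either $K^G_\bullet(I_G(X))$ or $\CH^*_G(I_G(X),\bullet)$.

\begin{definition}\label{def:product}
The \emph{orbifold product} on $A(\cI)$ and the \emph{orbifold Chern character} are
$$x\star y:=\mu_*\big(e_1^*x\cup e_2^*y\cup\eu(\cR)\big),\qquad \och(x):=\ch(x)\cup\td(-S).$$
A class in $\CH^p(-,m)$ on a connected component of $\cI$ is given the bidegree $(p+\age,\,m)$.
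\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Independence of the presentation.} The stacks $\cI,\cI^2$, the morphisms $e_1,e_2,\mu$, the bundle $\cR$ and the class $S$ are defined in terms of $\cX$ alone. By Lemma \ref{lem:intrinsic} and the paragraph after it, so are $\star$, $\och$ and the gradings.

\smallskip
\emph{Grading.} The product is additive in the degree $\bullet$. On a component of $\cI^2$, multiplying by $c_{top}(\cR)$ and applying $\mu_*$ raises the codimension by $\rk\cR+\rk N_\mu$. By \eqref{eq:key} this equals $\age(g)+\age(h)-\age(gh)$, so the shifted codimension is additive too.

\smallskip
\emph{Unit.} Let $\mathbf 1\in A(\cI)$ be $1$ on $\{g=1\}$ and $0$ elsewhere. On the locus $\{g=1\}$ in $\cI^2$, the morphism $\mu=e_2$ is an isomorphism onto $\cI$, and $\cR$ has rank $0$ by \eqref{eq:key}. Hence $\mathbf 1\star y=y$.

\smallskip
\emph{Commutativity.} The automorphism $\tau(g,h):=(ghg^{-1},g)$ of $\cI^2$ satisfies
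$$\mu\tau=\mu,\qquad e_2\tau=e_1,\qquad e_1\tau\simeq e_2,$$
where the last isomorphism is given by $g$. So $\tau^*$ fixes $[N_\mu]$ and the right-hand side of \eqref{eq:key}, and therefore fixes $\eu(\cR)$. Also $\mu_*\tau^*=\mu_*\tau_*\tau^*=\mu_*$. For $x,y$ of degrees $m,m'$ we get
$$y\star x=\mu_*\tau^*\big(e_1^*y\cup e_2^*x\cup\eu(\cR)\big)=\mu_*\big(e_2^*y\cup e_1^*x\cup\eu(\cR)\big)=(-1)^{mm'}x\star y.$$

\smallskip
\emph{Associativity.} Let $a,b:\cI^3\to\cI^2$ send $(g,h,k)$ to $(g,h)$ and $(gh,k)$ respectively, and let $\nu:=\mu b$, which sends it to $ghk$. The square
$$\xymatrix{\cI^3\ar[r]^{b}\ar[d]_{a}&\cI^2\ar[d]^{e_1}\\ \cI^2\ar[r]^{\mu}&\cI}$$
is Cartesian, with excess bundle $E=a^*N_\mu/N_b$. By Proposition \ref{prop:standard}$(a)$ and $(b)$,
\begin{equation}\label{eq:triple}
(x\star y)\star z=\nu_*\big(e_1^*x\cup e_2^*y\cup e_3^*z\cup\eu(F)\big),\qquad F:=a^*\cR\oplus b^*\cR\oplus E.
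\end{equation}
Since $[N_\nu]=[N_b]+b^*[N_\mu]$, the identity \eqref{eq:key} gives
\begin{align*}
[F]+[N_\nu]&=a^*\big([\cR]+[N_\mu]\big)+b^*\big([\cR]+[N_\mu]\big)\\
&=S(g)+S(h)+S(k)-S(ghk).
\end{align*}
For $x\star(y\star z)$, let $a,b$ send $(g,h,k)$ to $(h,k)$ and $(g,hk)$ instead, and replace $e_1$ by $e_2$ in the square. We obtain \eqref{eq:triple} with the same $\nu$ and another bundle $F'$. The last display holds for $F'$ as well, with $S(hk)$ cancelling in place of $S(gh)$. Thus $[F']=[F]$ and $\eu(F')=\eu(F)$. This completes the proof of $(i)$--$(iv)$.

\smallskip
\emph{Chern character.} We have $\och(\mathbf 1)=\mathbf 1$, as $S$ vanishes on $\{g=1\}$. Proposition \ref{prop:standard}$(c)$ and the projection formula give
$$\och(x\star y)=\mu_*\Big(e_1^*\ch(x)\cup e_2^*\ch(y)\cup c_{top}(\cR)\cup\td\big(-[\cR]-[N_\mu]-\mu^*S\big)\Big).$$
By \eqref{eq:key}, the last factor is $e_1^*\td(-S)\cup e_2^*\td(-S)$. So the right-hand side is $\och(x)\star\och(y)$.

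Finally, the product on $K^G_\bullet(I_G(X))$ is $R(G)$-bilinear by the projection formula, so it extends to the completion. The Chern character sends the augmentation ideal to classes of positive codimension. By the vanishing in Proposition \ref{prop:standard}$(d)$, in each degree $\och$ kills a power of this ideal, and so it induces a ring homomorphism on the completion. This homomorphism is the isomorphism of Proposition \ref{prop:standard}$(d)$ followed by multiplication by the invertible class $\td(-S)$. It is therefore bijective, which proves $(v)$.
\end{proof}

\end{document}
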